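\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\g}{g}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\abs}[1]{\left|#1\right|}

\begin{document}

\title[Elementary bounds for generic $\Delta$-modular matrices]{Elementary bounds on the size of integer programs with bounded non-vanishing subdeterminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kriepke, Kyureghyan \& Schymura proved a linear and a sublinear upper bound on the number of columns of an integer matrix of rank~$r$ whose $r \times r$ minors are non-zero and at most~$\Delta$ in absolute value.
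Their proofs rest on the MDS conjecture over prime fields and on estimates towards Mahler's conjecture, respectively.
We give short and self-contained proofs of both bounds.
For the linear one, we prove the required statement on MDS codes directly, with an explicit product of determinants taking the place of Segre's lemma of tangents.
The sublinear one follows from the pigeonhole principle, which moreover improves it from $130\,r^3\Delta^{2/r}$ to $8\,r^2\Delta^{1/(r-1)}$.
The latter exponent is best possible.
\end{abstract}

\maketitle

\section{Introduction}

Integer programs $\max\{c^\intercal x : Bx \leq d,\ x \in \Z^r\}$ are conjectured to be solvable in polynomial time once the $r \times r$ minors of~$B$ are bounded by a constant.
This is known when, in addition, none of these minors vanishes~\cite{artmann,jiangbasu}.
A key reason is that such a program can have only few constraints, and this note is about how few.

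We pass to the transpose and consider matrices with~$r$ rows and $n \geq r$ distinct columns.
Such a matrix, over any field, is \emph{generic} if any~$r$ of its columns are linearly independent.
An integer matrix of rank~$r$ is \emph{$\Delta$-modular} if the largest absolute value of its $r \times r$ minors is~$\Delta$.
The \emph{column number question} asks for
\[
\g(\Delta,r) := \max\left\{ n : \text{some } A \in \Z^{r \times n} \text{ of rank } r \text{ is generic and } \Delta\text{-modular} \right\}.
\]
Kriepke, Kyureghyan \& Schymura~\cite{kks} obtained two main results on this function, and we reprove both.
The first is linear in~$\Delta$ and~$r$.

\begin{theorem}[{\cite[Thm.~1.3]{kks}}]
\label{thm:linear}
Let $\Delta \geq 1$ and $r \geq 2$ be integers, and denote by~$p$ the least prime exceeding~$\Delta$. Then,
\begin{equation}
\g(\Delta,r) \leq \max\{r,p\}+1. \label{eqn:linear}
\end{equation}
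In particular, $\g(\Delta,r) \leq 2\Delta$ for $r \leq 2\Delta-1$, and $\g(\Delta,r) = r+1$ for $r \geq 2\Delta-1$.
\end{theorem}

The condition $r \leq 2\Delta-1$ is missing in the first version of~\cite{kks}.
It is necessary because $\g(\Delta,r) \geq r+1$, and the result is quoted with this case distinction in~\cite{ks}.

The proof in~\cite{kks} reduces the matrix modulo~$p$ and then cites Ball's theorem~\cite{ball}, the MDS conjecture over prime fields, which carries all of the difficulty.
Ball's argument was shortened by Ball \& De Beule~\cite{balldebeule} and recast in terms of inclusion matrices by Chowdhury~\cite{chowdhury}.
The simplest version that we know is due to Ball \& Lavrauw~\cite{balllavrauw}.
It attaches a tangent polynomial to each set of $r-2$ columns, proves Segre's lemma of tangents, and uses it to scale all these polynomials compatibly.
Interpolation then yields a non-zero solution of a linear system that has none.
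Recent work over non-prime fields~\cite{chenhuang,fan} builds on the same construction.

We keep the reduction modulo~$p$, the interpolation and the linear system, but write the solution down as a closed formula, see~\eqref{eqn:weight}.
The lemma of tangents and the compatible scaling are then not needed, and the whole proof takes about a page.
We have not found this formula in the literature.

The second main result of~\cite{kks} is the sublinear bound $\g(\Delta,r) \leq 130\,r^3\Delta^{2/r}$ for $r \geq 3$.
We prove it in a stronger form.

\begin{theorem}
\label{thm:sublinear}
For all integers $\Delta \geq 1$ and $r \geq 3$, we have
\[
\g(\Delta,r) \leq 8\,r^2\Delta^{\frac{1}{r-1}}.
\]
\end{theorem}

Since $\frac{1}{r-1} \leq \frac{2}{r}$, this contains~\cite[Thm.~1.4]{kks}.
The original proof slices the set of columns twice by parallel lattice hyperplanes.
It controls the number of slices by a theorem of Lagarias \& Ziegler and by two volume-width inequalities, which come from estimates towards Mahler's conjecture.
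Our proof needs only Cramer's rule, the pigeonhole principle and a double count.

The double count is the one behind the Plotkin bound~\cite{plotkin}.
Konyagin \& Sudakov~\cite{konyaginsudakov} applied it to generic matrices with bounded \emph{entries}, and our contribution is to adapt it to bounded \emph{minors}.
Working in a basis of maximal determinant is a standard device, used in~\cite{kks} as well.
For fixed~$r$, the order $\cO(\Delta^{1/(r-1)})$ can also be extracted from the work of B\'ar\'any, Harcos, Pach \& Tardos~\cite{bhpt} on covering lattice points by subspaces, which relies on the theory of successive minima.

The two theorems are proved independently of each other in Sections~\ref{sect:linear} and~\ref{sect:sublinear}.

\subsection*{Notations}

We write $\F_p$ for the field with~$p$ elements and $[x,y] = x_1y_2-x_2y_1$ for $x,y \in \F_p^2$.
A \emph{line} is a one-dimensional linear subspace, so $\F_p^2$ has $p+1$ lines.
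We abbreviate $X \setminus \{x\}$ and $X \cup \{x\}$ by $X-x$ and $X+x$.
Empty sums are~$0$ and empty products are~$1$.

\section{Upper bounds on \texorpdfstring{$\g(\Delta,r)$}{g(Delta,r)}}

\subsection{The linear bound via a product of determinants}
\label{sect:linear}

The core of this part is a direct proof of the following statement.

\begin{theorem}[Ball~\cite{ball}]
\label{thm:ball}
If $p$ is a prime, $r \geq 2$, and $A \in \F_p^{r \times n}$ is generic, then $n \leq \max\{r,p\}+1$.
\end{theorem}

The idea is to give non-zero weights to certain sets of columns of a counterexample.
An identity in the plane shows that many sums of these weights vanish, and a count shows that they cannot all vanish.
The identity combines Wilson's theorem, whose use in this context goes back to Segre~\cite{segre}, with Lagrange interpolation.

\begin{lemma}
\label{lem:plane}
Let $Y \subseteq \F_p^2$ consist of pairwise linearly independent vectors, and let $X \subseteq Y$ satisfy $\abs{X}+\abs{Y} = p+3$. Then,
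\[
\sum_{x \in X}\ \prod_{z \in Y-x}[x,z]^{-1}\prod_{z \in X-x}[x,z]^{-1} = 0.
\]
\end{lemma}

\begin{proof}
Extend~$Y$ to a set~$R$ containing exactly one non-zero vector from each line.
We claim that $c := \prod_{z \in R-x}[x,z]$ is the same for all $x \in R$.
Indeed, let $x,y \in R$ be distinct.
As $z = \alpha x+\beta y$ runs through $R \setminus \{x,y\}$, the quotient $[x,z]/[y,z] = -\beta/\alpha$ runs through $\F_p \setminus \{0\}$.
These quotients have product~$-1$, and $[x,y]/[y,x] = -1$ as well, which proves the claim.

The binary form $f(u) := \prod_{z \in R \setminus Y}[u,z]$ has degree $p+1-\abs{Y} = \abs{X}-2$, and $\prod_{z \in Y-x}[x,z]^{-1} = f(x)/c$ for $x \in X$.
So it suffices to show that
\begin{equation}
\sum_{x \in X} f(x)\prod_{z \in X-x}[x,z]^{-1} = 0. \label{eqn:lagrange}
\end{equation}
Fix $y \in X$ and put $X' = X-y$. Then
\[
f(u) = \sum_{x \in X'} f(x)\prod_{z \in X'-x}\frac{[u,z]}{[x,z]},
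\]
because both sides are forms of degree $\abs{X}-2$ that agree on $\abs{X}-1$ lines.
Setting $u=y$, dividing by $\prod_{z \in X'}[y,z]$ and using $[y,x] = -[x,y]$ gives~\eqref{eqn:lagrange}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Suppose not, and delete columns until $n = \max\{r,p\}+2$.
Row operations bring~$A$ into the form $(I,M)$.
Such a matrix is generic if and only if all square submatrices of~$M$ are invertible, so the $(n-r) \times n$ matrix $(I,M^\intercal)$ is generic too.
Hence, for $k := \min\{r,n-r\} \geq 2$, there is a set $S \subseteq \F_p^k$ of~$n$ vectors any~$k$ of which are linearly independent.
As $\F_p^2$ has only $p+1 < n$ lines, we have $k \geq 3$.
This forces $n \geq r+3$, and therefore $n = p+2$.
Now $6 \leq 2k \leq p+2$ shows that~$p$ is odd and $k < p$.

Fix $E \subseteq S$ with $\abs{E} = 2k-3$.
To each $(k-1)$-subset $C \subseteq E$ we assign the non-zero weight
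\begin{equation}
w(C) := \prod_{z \in S \setminus C}\det(C,z)^{-1}\prod_{z \in E \setminus C}\det(C,z)^{-1}. \label{eqn:weight}
\end{equation}
Here, the vectors of~$C$ are listed in the same order in every determinant.
The number of factors is $(p+3-k)+(k-2) = p+1$, which is even, so $w(C)$ does not depend on that order.

Let $D \subseteq E$ have $k-2$ elements.
Identify $\F_p^k/\operatorname{span}(D)$ with~$\F_p^2$ in such a way that $\det(D,x,z)$ becomes $[x,z]$.
The vectors of $S \setminus D$ have pairwise independent images, and $\abs{E \setminus D}+\abs{S \setminus D} = (k-1)+(p+4-k) = p+3$.
Thus, Lemma~\ref{lem:plane} applies to the images of $E \setminus D$ and $S \setminus D$, and it says that
\begin{equation}
\sum_{x \in E \setminus D} w(D+x) = 0. \label{eqn:sum}
\end{equation}

Finally, fix a $(k-1)$-subset $C_0 \subseteq E$, and let $\sigma_i$ be the total weight of all~$C$ with $\abs{C \setminus C_0} = i$.
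For $0 \leq i \leq k-2$, add up~\eqref{eqn:sum} over all~$D$ with $\abs{D \setminus C_0} = i$.
A set~$C$ occurs $k-1-i$ times if $\abs{C \setminus C_0} = i$, it occurs $i+1$ times if $\abs{C \setminus C_0} = i+1$, and otherwise it does not occur. Hence,
\[
(k-1-i)\,\sigma_i+(i+1)\,\sigma_{i+1} = 0.
\]
Both coefficients are non-zero in~$\F_p$, so $\sigma_0 = w(C_0) \neq 0$ implies $\sigma_{k-1} \neq 0$.
But $\sigma_{k-1}$ is an empty sum, because $\abs{E \setminus C_0} = k-2$.
This is a contradiction.
\end{proof}

The passage to integer matrices is the same as in~\cite{kks}.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
No $r \times r$ minor of a generic $\Delta$-modular matrix is divisible by $p > \Delta$.
The matrix therefore stays generic modulo~$p$, and Theorem~\ref{thm:ball} gives~\eqref{eqn:linear}.

By Bertrand's postulate $p \leq \max\{2,2\Delta-1\}$, so that $\g(\Delta,r) \leq \max\{r+1,2\Delta\}$.
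Appending the column $(\Delta,\ldots,\Delta)^\intercal$ to the identity matrix shows that $\g(\Delta,r) \geq r+1$.
The last two assertions follow.
\end{proof}

\subsection{The sublinear bound via the pigeonhole principle}
\label{sect:sublinear}

Here the idea is to find $2m$ linear functionals that take at most~$m$ different values on any one column.
Every column then makes many pairs of them agree, while genericity allows each pair to agree on at most $r-1$ columns.

\begin{proof}[Proof of Theorem~\ref{thm:sublinear}]
Let $A = (a_1,\ldots,a_n) \in \Z^{r \times n}$ be generic and $\Delta$-modular, and let~$B$ be an $r \times r$ submatrix with $\abs{\det B} = \Delta$.
By Cramer's rule, the vectors $s_j := B^{-1}a_j$ lie in $[-1,1]^r$.
Put
\[
t := \left\lceil 3\Delta^{\frac{1}{r-1}} \right\rceil \leq 4\Delta^{\frac{1}{r-1}} \qquad\text{and}\qquad m := rt.
\]
The lattice $B^\intercal\Z^r$ has~$\Delta$ cosets in~$\Z^r$, and $t^r/\Delta \geq 3^{r-1}t \geq 2m$ since $r \geq 3$.
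So there is a set $Y \subseteq \{1,\ldots,t\}^r$ of~$2m$ points that all lie in the same coset.

Fix an index~$j$.
For $y,y' \in Y$ we have $y-y' = B^\intercal z$ with $z \in \Z^r$, and so
\[
(y-y')^\intercal s_j = z^\intercal a_j \in \Z \qquad\text{and}\qquad \abs{(y-y')^\intercal s_j} \leq r(t-1) < m.
\]
Thus, $y \mapsto y^\intercal s_j$ takes at most~$m$ values on the~$2m$ points of~$Y$.
Consequently, at least~$m$ unordered pairs of distinct points $y,y' \in Y$ satisfy $(y-y')^\intercal s_j = 0$.

On the other hand, any~$r$ of the vectors~$s_j$ are linearly independent, so a given pair satisfies this equation for at most $r-1$ indices~$j$.
Counting in both ways gives $nm \leq (r-1)\binom{2m}{2}$, that is,
\[
n \leq (r-1)(2m-1) < 2r^2t \leq 8\,r^2\Delta^{\frac{1}{r-1}}. \qedhere
\]
\end{proof}

\begin{remark}
The Vandermonde-type construction in~\cite[Prop.~3.3]{kks} gives, for fixed~$r$ and every prime $q \geq r$, a generic integer $r \times q$ matrix whose $r \times r$ minors are $\cO(q^{r-1})$.
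Hence, the exponent in Theorem~\ref{thm:sublinear} cannot be lowered, and the theorem supplies the upper bound asked for in~\cite[Question~3.4]{kks}.
\end{remark}

\end{document}
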